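\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rcover}{\textsc{RegularCover}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\F}{\mathbb F}

\title{Quotient Expansions along Arbitrary Cuts\\ and the Exact Complexity of Planar Regular Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ \emph{regularly covers} $H$ if $H\cong G/\Gamma$ for a semiregular group $\Gamma\le\Aut(G)$. Fiala, Klav\'ik, Kratochv\'il and Nedela described how such quotients expand along 1-cuts and 2-cuts. They deduced that for planar $G$, regular covering can be tested in time $2^{m/2}$ up to a polynomial factor, where $m$ is the number of edges of $H$.

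We extend their expansion theorem to cuts of any size and to arbitrary group actions, and we determine the complexity of recognizing an expansion. For planar $G$, we reduce the running time to $2^{O(m/\log m)}$ times a polynomial. This is optimal under the Exponential Time Hypothesis, even for 2-fold covers of series-parallel graphs. For every proper minor-closed class, we obtain the running time $2^{O(n/\log n)}$, where $n$ is the number of edges of $G$. We also prove that testing $k$-fold regular covering is \NP-complete for every fixed $k\ge2$, which answers questions of the same authors.
\end{abstract}

\section{Introduction}

A covering projection maps one graph onto another so that the two look alike around every vertex. It is \emph{regular} when its fibers are the orbits of a semiregular group of automorphisms; see Section~\ref{sec:prelim} for definitions. Two basic tasks are to describe all quotients of a graph and to decide whether a given graph is among them.

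Fiala, Klav\'ik, Kratochv\'il and Nedela~\cite{fkkn} approach both tasks by replacing minimal subgraphs separated by at most two vertices, called atoms, with edges. Their main result \cite[Theorem 1.2]{fkkn} says that each quotient of the original graph arises from a quotient of the reduced one by substituting edge-, loop- and half-quotients of atoms. They ask whether the method extends to 3-cuts, and to harmonic actions, which may fix vertices. In the companion paper~\cite{fkknalg}, the choice of half-quotients is the one step that is not carried out in polynomial time.

\subsection{Our Results}

We first remove the restrictions on the cuts and on the action. We then use the resulting theorem to find the optimal running time for planar graphs.

\heading{Fragments and Reductions.}
A \emph{splitting} of $G$ consists of a set $W\subseteq V(G)$ and subgraphs $A_i$, $i\in I$, called \emph{fragments}, such that each edge and each vertex outside $W$ lies in exactly one fragment. The \emph{boundary} of $A_i$ is $\partial A_i=V(A_i)\cap W$. The \emph{reduction} replaces each $A_i$ by a hyperedge on $\partial A_i$. A group $\Gamma$ \emph{acts on the reduction} if it acts on $W$ and on $I$ so that, for all $\gamma\in\Gamma$ and $i\in I$, some isomorphism $A_i\to A_{\gamma i}$ maps $\partial A_i$ onto $\partial A_{\gamma i}$ in the same way as $\gamma$. Let $\Gamma_i$ be the stabilizer of $i$.

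\heading{Expansions.}
An \emph{extension} is an action of $\Gamma$ on $G$ which agrees with the given action on $W$ and satisfies $\gamma A_i=A_{\gamma i}$. A \emph{local action} at $i$ is an action of $\Gamma_i$ on $A_i$ which agrees with the given one on $\partial A_i$. Two extensions, or two local actions, are \emph{equivalent} if they are conjugate by an automorphism fixing all vertices of $W$ and preserving each fragment.

\begin{theorem}\label{thm:exp}
Let $\Gamma$ act on the reduction of a splitting of $G$, and let $J\subseteq I$ contain one index from each orbit.
\begin{enumerate}
\item[(a)] Restriction gives a bijection between the equivalence classes of extensions and the tuples consisting of one equivalence class of local actions for each $i\in J$.
\item[(b)] The quotient $G/\Gamma$ is obtained from the vertex set $W/\Gamma$ and the graphs $A_i/\Gamma_i$, $i\in J$, by identifying $\Gamma_i u$ with $\Gamma u$ for each $u\in\partial A_i$.
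\item[(c)] An extension is semiregular if and only if the action on $W$ and all its local actions are. In that case $|\Gamma_i|$ divides $|\partial A_i|$. An extension is harmonic if and only if all its local actions are.
\end{enumerate}
\end{theorem}

The theorem of~\cite{fkkn} is the semiregular case in which the fragments are the atoms and the remaining edges. Our proof is the standard construction of an induced action, and it follows the argument given there for atoms. Most of the work in this paper goes into the next two theorems.

\subsection{Algorithmic and Complexity Consequences}

We consider the following problem.
\begin{center}
\fbox{\begin{tabular}{rl}
{\bf Problem:}&\rcover\\
{\bf Input:}&Connected graphs $G$ and $H$, with $n$ and $m$ edges, respectively.\\
{\bf Question:}&Is $H\cong G/\Gamma$ for a semiregular $\Gamma\le\Aut(G)$?
\end{tabular}}
\end{center}
The order of $\Gamma$ must be $k=|V(G)|/|V(H)|$. For planar $G$, the best bound known to us is $n^{O(1)}2^{m/2}$, and the problem is polynomial when $k$ is odd~\cite{fkknalg}. That paper leaves open whether \rcover\ is \NP-hard, even for general graphs. It also asks for the complexity for each fixed $k\ge2$.

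\begin{theorem}\label{thm:alg}
\begin{enumerate}
\item[(a)] For planar $G$, \rcover\ can be solved in time $n^{O(1)}2^{O(m/\log m)}$.
\item[(b)] For every fixed $h$, if $G$ or $H$ has no $K_h$ minor, then \rcover\ can be solved in time $2^{O(n/\log n)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hard}
For every fixed $k\ge2$, \rcover\ is \NP-complete for simple graphs with $|V(G)|=k|V(H)|$. Unless the Exponential Time Hypothesis (ETH) fails, these instances cannot be solved in time $2^{o(m/\log m)}$. For even $k$, both statements hold when $G$ and $H$ are series-parallel, and hence planar.
\end{theorem}

Thus, under ETH, the exponent in Theorem~\ref{thm:alg}(a) is optimal up to a constant factor. So is the exponent in (b), for every $h\ge4$. For planar $G$ and fixed $k$ we get a dichotomy: the problem is polynomial for odd $k$ and \NP-complete for even $k$. The excluded minor in (b) cannot be omitted; see Proposition~\ref{prop:general}.

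\heading{Relations to General Covers.}
Chaplick et al.~\cite{chaplick} proved that testing general 3-fold covers is \NP-complete for $G$ of pathwidth at most five; see~\cite{bulteau} for other parameters. Those results do not require the covering to be regular. Every 2-fold covering is regular, so Theorem~\ref{thm:hard} also settles the case of general 2-fold covers, left open in~\cite{fkknalg}.

\heading{Relations to Matchings and Subgraph Isomorphism.}
Folwarczn\'y and Knop~\cite{iv} proved that IV-matching, an abstraction of the slow step of the planar algorithm, is \NP-complete. This does not imply hardness of \rcover, since their instances need not come from graphs. Our reduction borrows their way of representing a triple, and the new part is its realization by quotients of series-parallel graphs. The idea of grouping small isomorphic components to obtain the exponent $m/\log m$ is due to Bodlaender, Nederlof and van der Zanden~\cite{bnz}, who proved matching bounds of this form for subgraph isomorphism.

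\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Model of Graph}

A finite \emph{graph} has vertices and darts, a map $\iota$ assigning a vertex to each dart, and an involution $\lambda$ on the darts. The \emph{edges} are the orbits of $\lambda$, and those of size one are \emph{half-edges}. Loops and parallel edges are allowed. Minors, planarity and treewidth refer to the underlying simple graph. \emph{Series-parallel} means of treewidth at most two. If the edges are colored, isomorphisms preserve the colors.

For $S\subseteq V(G)$, an \emph{$S$-bridge} is either an edge with all ends in $S$, or a component of $G-S$ together with all edges incident with it. The vertices of a bridge which lie in $S$ are its \emph{attachments}.

\subsection{Coverings}

An action by automorphisms is \emph{semiregular} if no non-identity element fixes a vertex, and \emph{harmonic} if none fixes a dart. The vertices and darts of $G/\Gamma$ are the orbits. An edge reversed by some element projects to a half-edge. So in the language of~\cite{fkkn} all edges are halvable; when $H$ has no half-edges, we get the classical notion of regular covering.

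A \emph{labeling} $\alpha$ of $H$ gives each dart $d$ a voltage $\alpha(d)\in\Gamma$, with $\alpha(\lambda d)=\alpha(d)^{-1}$, and gives each edge a color. The \emph{derived graph} $H^\alpha$ has vertices $(v,\gamma)$ and darts $(d,\gamma)$ for $\gamma\in\Gamma$, with
\[
\iota(d,\gamma)=(\iota d,\gamma),\qquad \lambda(d,\gamma)=(\lambda d,\gamma\alpha(d)).
\]
Its edges inherit the colors. Left multiplication is a semiregular action on $H^\alpha$ with quotient $H$. Conversely, every color-preserving semiregular action with quotient $H$ has this form: choose one vertex $(v,1)$ in each orbit and name the darts at it $(d,1)$; see~\cite{gt}. In particular, \rcover\ belongs to \NP.

\subsection{Excluded Minors and Groups}

Fix $h\ge4$. Implicit constants may depend on $h$. We use the following known results.
\begin{enumerate}
\item[(F1)] Simple $K_h$-minor-free graphs have bounded average degree~\cite{mader}, and they can be recognized in polynomial time~\cite{rs}.
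\item[(F2)] For such a graph on $s$ vertices, a tree-decomposition of width $O(\sqrt s)$ can be found in polynomial time~\cite{ast}.
\item[(F3)] Up to isomorphism, there are $2^{O(s)}$ such graphs on at most $s$ vertices~\cite{afs,bbk}.
\item[(F4)] Isomorphism of colored graphs can be tested in quasipolynomial time~\cite{babai}.
\item[(F5)] Every non-trivial finite group $\Gamma$ which is not of prime order has a proper subgroup of order at least $\sqrt{|\Gamma|}$~\cite{lev}.
\end{enumerate}

The next two lemmas are standard, and we include their proofs.

\begin{lemma}\label{lem:minor}
Regular quotients of $K_h$-minor-free graphs have no $K_t$ minor, for some $t$ depending only on $h$.
\end{lemma}

\begin{proof}
Take $t$ disjoint trees in the quotient, with one edge between any two of them. The preimage of each tree is a disjoint union of trees. Contracting these, and keeping only the preimages of the connecting edges, gives a simple $(t-1)$-regular minor of the cover. Now apply (F1).
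\end{proof}

\begin{lemma}\label{lem:bridges}
Let $H$ be $K_h$-minor-free and $S\subseteq V(H)$. There is a family of $O(|S|+1)$ sets, each of size less than $h$, which contains the attachment sets of all but $O(|S|)$ of the $S$-bridges.
\end{lemma}

\begin{proof}
Start with the edgeless graph $K$ on $S$ and go through the bridges. If a bridge has two attachments non-adjacent in $K$, use it to add one such edge to $K$. The final graph $K$ is a minor of $H$. By (F1), it has bounded degeneracy, so it has $O(|S|)$ edges and $O(|S|+1)$ cliques. The attachments of each unused bridge form a clique, which has fewer than $h$ vertices.
\end{proof}

\begin{lemma}\label{lem:groups}
A list of multiplication tables containing every group of order $k\ge2$ can be computed in time $2^{O(\sqrt k\log^3k)}$.
\end{lemma}

\begin{proof}
Let $|\Gamma|=k$ be composite. By (F5), there is a proper subgroup $\Delta$ of index $q\le\sqrt k$. Coset representatives identify $\Gamma$ with $\{1,\dots,q\}\times\Delta$. Left multiplication by an element commutes with right multiplication by $\Delta$, so it is determined by the images of the $q$ representatives. Further, $\Gamma$ has at most $\log_2k$ generators. Hence its table can be computed in polynomial time from the table of $\Delta$ and $O(\sqrt k\log^2k)$ further bits. After at most $\log_2k$ such steps we reach a group of prime order. So we try all strings of $O(\sqrt k\log^3k)$ bits and keep those which decode to a group of order $k$.
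\end{proof}

\section{Quotient Expansions}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(a) Equivalent extensions restrict to equivalent local actions. To prove surjectivity, let local actions $\rho_i$, $i\in J$, be given. For each $j$ in the orbit of $i$, choose $g_j\in\Gamma$ with $g_ji=j$, and an isomorphism $\sigma_j:A_i\to A_j$ which agrees with $g_j$ on $\partial A_i$. For $j=i$, choose both to be identities. Let $\gamma$ map $A_j$ to $A_{\gamma j}$ by
\[
\sigma_{\gamma j}\circ\rho_i\bigl(g_{\gamma j}^{-1}\gamma g_j\bigr)\circ\sigma_j^{-1}.
\]
On $\partial A_j$ this map equals $\gamma$, so the maps on different fragments combine into an automorphism of $G$. When we compose the maps for $\gamma$ and $\gamma'$, the factors $\sigma_{\gamma j}$ and $g_{\gamma j}$ cancel and we get the map for $\gamma'\gamma$. So we have an extension, and it restricts to the $\rho_i$.

To prove injectivity, let $\rho$ and $\rho'$ be extensions. Suppose that for each $i\in J$, some $\kappa_i\in\Aut(A_i)$ fixes $\partial A_i$ pointwise and satisfies $\rho'(\delta)\kappa_i=\kappa_i\rho(\delta)$ on $A_i$ for all $\delta\in\Gamma_i$. Define $\kappa$ as the identity on $W$ and as $\rho'(\gamma)\kappa_i\rho(\gamma)^{-1}$ on $A_{\gamma i}$. The assumption says that this depends only on the coset $\gamma\Gamma_i$. So $\kappa$ is a well-defined automorphism, and it conjugates $\rho$ to $\rho'$.

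(b) A dart, or a vertex outside $W$, lies in a unique fragment. Hence its orbit meets exactly one $A_i$ with $i\in J$, and it meets this fragment in a single $\Gamma_i$-orbit. Incidences and the pairing of darts are inherited from $A_i$.

(c) For the same reason, the stabilizer of a dart of $A_i$, or of a vertex of $A_i-W$, is contained in $\Gamma_i$. This gives both equivalences. In the semiregular case, all orbits of $\Gamma_i$ on $\partial A_i$ have size $|\Gamma_i|$.
\end{proof}

\heading{Small Cuts.}
Consider semiregular actions. If $|\partial A_i|\le2$, then either $\Gamma_i$ is trivial, giving an edge- or a loop-quotient, or it has order two, giving a half-quotient. If $|\partial A_i|=3$, then either $\Gamma_i$ is trivial, or it has order three and rotates the boundary. So 3-cuts add one new kind of choice, a semiregular automorphism of order three of the fragment.

\heading{Iterated Expansions.}
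The theorem can be applied again to $\Gamma_i$ acting on $A_i$. Suppose that a connected graph $G$ has a rooted tree-decomposition invariant under $\Aut(G)$, in which adjacent bags share at most $c$ vertices. Then every regular quotient of $G$ arises from a quotient of the root bag by repeated substitutions as in (b). All groups occurring below the root have order at most $c$.

\section{Regular Covering Testing}

We first solve a colored version of the problem for a given group. Both parts of Theorem~\ref{thm:alg} are then reduced to it.

\begin{proposition}\label{prop:dp}
Fix $h$ and $c$. Suppose we are given a connected $K_h$-minor-free graph $H$ with $m\ge2$ edges, a list of allowed colors from $\{1,\dots,c\}$ for each edge, a group $\Gamma$ of order $k\le m$, and an edge-colored graph $X$ with $O(km)$ vertices and edges. In time $2^{O(km/\log m)}$, we can decide whether $H^\alpha\cong X$ for some labeling $\alpha$ respecting the lists.
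\end{proposition}

\subsection{Counting Bridges}

Let $S\subseteq V(H)$ with $|S|=O(\sqrt m)$. A \emph{marking} of a colored graph $Y$ is an injection $S\times\Gamma\to V(Y)$; we regard it as giving names to some vertices. The \emph{type} of a bridge of the named set is its class under isomorphisms preserving colors and names. Let $M(Y)$ be the multiset of the types of all these bridges. It determines $Y$ up to an isomorphism preserving the names.

The group $\Gamma$ acts on types by renaming $(v,\delta)$ to $(v,\gamma\delta)$. A multiset is \emph{invariant} if this action preserves it. Derived graphs are marked in the natural way, and their multisets are invariant.

\begin{lemma}\label{lem:count}
There is a constant $C$ such that, for every labeling $\alpha$, the multiset $M(H^\alpha)$ has at most $2^{Ckm/\log m}$ invariant sub-multisets.
\end{lemma}

\begin{proof}
The preimage of an $S$-bridge of $H$ is a single $\Gamma$-orbit of at most $k$ bridges of $H^\alpha$. So it determines an orbit $\mathcal O$ of types. Let $\nu_{\mathcal O}$ be the number of bridges of $H$ which determine $\mathcal O$. An invariant sub-multiset is given by one multiplicity for each orbit, so there are at most $\prod_{\mathcal O}(1+k\nu_{\mathcal O})$ of them.

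Put $\ell=\varepsilon\log m/\log(2k)$ for a small constant $\varepsilon>0$. Call a bridge of $H$ \emph{ordinary} if it has fewer than $\ell$ edges and its attachment set belongs to the family of Lemma~\ref{lem:bridges}. At most $m/\ell+O(\sqrt m)$ bridges are not ordinary.

Fix an attachment set from the family. By (F3), applied after subdividing the edges and marking the half-edges, there are $2^{O(\ell)}$ ordinary bridges with this attachment set, up to isomorphisms fixing the attachments. Each has at most $(ck)^\ell$ labelings. For small $\varepsilon$, the product of these numbers is at most $m^{1/4}$. A labeled bridge determines the orbit of types of its preimage. Hence the ordinary bridges determine only $O(m^{3/4})$ orbits in total.

Using $1+a+b\le(1+a)(1+b)$ and $k\le m$, we get
\[
\log\prod_{\mathcal O}(1+k\nu_{\mathcal O})
\le\Bigl(\frac m\ell+O(\sqrt m)\Bigr)\log(1+k)+O(m^{3/4})\log(1+km)
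=O\Bigl(\frac{m\log^2(2k)}{\log m}\Bigr).
\]
This is $O(km/\log m)$.
\end{proof}

\subsection{Dynamic Programming}

\begin{proof}[Proof of Proposition~\ref{prop:dp}]
Convert the tree-decomposition from (F2) into a branch decomposition. This is a rooted binary tree whose leaves are the edges of $H$, with the following property. For a node $t$, let $H_t$ be the subgraph formed by the edges below $t$, and let $S_t$ be the set of its vertices incident with some other edge. Then $|S_t|=O(\sqrt m)$.

We consider only labelings respecting the lists. Two labelings of $H_t$ are \emph{equivalent} if their derived graphs are isomorphic by a map fixing $S_t\times\Gamma$ pointwise. This is the same as having equal multisets $M$.

A marking $S_t\times\Gamma\to V(X)$ is \emph{light} if the resulting multiset $M(X)$ is invariant and has at most $2^{Ckm/\log m}$ invariant sub-multisets. A labeling $\alpha$ of $H_t$ is \emph{plausible} if $M(H_t^\alpha)\subseteq M(X)$ for some light marking. This depends only on the equivalence class of $\alpha$.

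There are $(km)^{O(k\sqrt m)}=2^{O(km/\log m)}$ markings. Since $M(H_t^\alpha)$ is invariant, there are $2^{O(km/\log m)}$ equivalence classes of plausible labelings. By (F4), we can compare types in quasipolynomial time. The number of invariant sub-multisets is a product over the orbits of types. So lightness, plausibility and equivalence can all be tested in time $2^{O(km/\log m)}$.

Call a labeling $\alpha$ of $H$ a \emph{solution} if $H^\alpha\cong X$. The restriction of a solution to $H_t$ is plausible. Indeed, the isomorphism $H^\alpha\to X$ gives a marking which is light by Lemma~\ref{lem:count}, and each bridge of $S_t\times\Gamma$ in $H_t^\alpha$ is also a bridge in $H^\alpha$.

Going up from the leaves, we compute a family $\mathcal F_t$ of labelings of $H_t$. At a leaf, the candidates are all labelings of its edge. At a node $t$ with children $t_1,t_2$, they are the unions $\alpha_1\cup\alpha_2$ with $\alpha_i\in\mathcal F_{t_i}$. We discard the candidates which are not plausible and keep one from each remaining equivalence class.

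We claim that the restriction of each solution $\alpha$ to $H_t$ is equivalent to a member of $\mathcal F_t$. This is clear at a leaf. At an inner node, take $\alpha_i\in\mathcal F_{t_i}$ equivalent to the restriction of $\alpha$ to $H_{t_i}$. The vertices of $H_{t_i}$ which lie in $S_t$ or in the other child belong to $S_{t_i}$. So the two isomorphisms combine and show that $\alpha_1\cup\alpha_2$ is equivalent to the restriction of $\alpha$ to $H_t$. In particular it is plausible, and the claim follows.

Thus a solution exists if and only if the family at the root contains one, which we test by (F4). There are $O(m)$ nodes, and each takes time $2^{O(km/\log m)}$.
\end{proof}

\subsection{Minor-closed Classes}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
We reject unless $k=|V(G)|/|V(H)|$ is an integer and $G$ has $k$ times as many darts as $H$. Then $n\le km\le2n$. By Lemma~\ref{lem:minor} and (F1), we may assume that $H$ excludes a fixed clique minor. We go through all groups $\Gamma$ of order $k$ using Lemma~\ref{lem:groups}. Since $k\le n+1$, this is within the time bound.

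If $k>\log^2n$, there are at most $k^m\le k^{2n/k}=2^{O(n/\log n)}$ voltage assignments, and we test each by (F4). If $k\le\log^2n$ and $n$ is large, then $k\le m$ and $\log m=\Theta(\log n)$. We apply Proposition~\ref{prop:dp} with one color and $X=G$.
\end{proof}

\subsection{Planar Graphs}

For planar graphs, Theorem~\ref{thm:exp} allows us to replace a group of any order by the group of order two. We start from the following form of the 3-connected reduction; compare~\cite{fkkn}.

\begin{lemma}\label{lem:center}
For a connected planar graph $G$, we can find in polynomial time a non-empty set $W\subseteq V(G)$ and a simple planar graph $P$ on $W$ with these properties.
\begin{enumerate}
\item[(a)] Every automorphism of $G$ preserves $W$ and induces an automorphism of $P$.
\item[(b)] The attachments of each $W$-bridge are one vertex or two vertices adjacent in $P$.
\item[(c)] All subgroups of $\Aut(P)$ can be listed in polynomial time.
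\end{enumerate}
\end{lemma}

\begin{proof}
Consider the center of the block-tree of the underlying simple graph. If it is a single vertex or a block $K_2$, let $P$ be this vertex or block. Otherwise it is a 2-connected block. By Tutte~\cite{tutte}, this block has a canonical tree-decomposition in which adjacent bags share two vertices and each torso is a cycle or a 3-connected minor of the block. It can be computed in polynomial time~\cite{ht}. Take the center of the incidence tree between the bags and the shared pairs. Let $P$ be the torso of the central bag, or the graph $K_2$ on the central pair. Then (a) and (b) hold.

The group $\Aut(P)$ is isomorphic to a finite group of isometries of the sphere; for 3-connected $P$ this is Mani's theorem~\cite{mani}. So each of its subgroups has at most three generators. Also, by the uniqueness of the embedding, $\Aut(P)$ has $O(|W|)$ elements, which can be listed in polynomial time. This gives (c).
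\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
As before, we check the numbers of vertices and darts, and we may assume that $H$ excludes a fixed clique minor. Take $W$ and $P$ from Lemma~\ref{lem:center}. For each attachment set $U$ of a $W$-bridge, let $A_U$ be the union of all $W$-bridges with exactly this attachment set. These fragments form a splitting.

Every semiregular subgroup of $\Aut(G)$ acts faithfully on $W$. So it is an extension of a semiregular $\Gamma\le\Aut(P)$ acting on the reduction. We list all such $\Gamma$ of order $k$, testing the condition on fragments by planar graph isomorphism~\cite{hw}. It remains to decide, for one $\Gamma$, whether some semiregular extension has the quotient $H$.

Choose one fragment from each orbit. Its stabilizer has order one or two. Let $Q$ be the graph obtained from $W/\Gamma$ by attaching the chosen fragments with trivial stabilizers. Let $A_1,\dots,A_s$ be the other chosen fragments. Both boundary vertices of $A_i$ lie in one orbit $w_i\in W/\Gamma$. By Theorem~\ref{thm:exp}, the quotients of the semiregular extensions are exactly the graphs
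\begin{equation}\label{eq:exp}
Q\text{ with }A_i/\langle\tau_i\rangle\text{ attached at }w_i\text{ for }i=1,\dots,s,
\end{equation}
where each $\tau_i$ is a semiregular involution of $A_i$ exchanging its boundary vertices.

The images of $\partial A_i$ under $\Gamma$ form a perfect matching of the orbit $w_i$ in $P$. Different $i$ give edge-disjoint matchings. Since $P$ is simple and planar, at most five indices share the same $w_i$. So we can choose colors $c_i\in\{1,\dots,5\}$ which differ whenever the $w_i$ coincide.

We build a colored graph $X$ as follows.
\begin{itemize}
\item Take two copies $Q\times\{0\}$ and $Q\times\{1\}$ of $Q$, with edges of color 6.
\item For each $i$, attach one copy of $A_i$, with edges of color $c_i$, by identifying its boundary with $(w_i,0)$ and $(w_i,1)$.
\item For each $x\in V(Q)$, join $(x,0)$ to $(x,1)$ by an edge of color 7. Attach a half-edge of color 7 to each remaining vertex.
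\end{itemize}
Let $H^\circ$ be $H$ with a new half-edge at each vertex. The new half-edges have the list $\{7\}$, and all other edges have the list $\{1,\dots,6\}$. Both $X$ and $H^\circ$ have size $O(m)$. We claim that $H$ has the form~\eqref{eq:exp} if and only if $X$ is derived from a labeling of $H^\circ$ over the group of order two.

Given the involutions $\tau_i$, extend them to $X$ by exchanging the two copies of $Q$. This is a color-preserving semiregular involution. Its quotient is the graph~\eqref{eq:exp} with one half-edge of color 7 added at each vertex.

Conversely, a labeling gives a color-preserving semiregular involution $\tau$ of $X$ with quotient $H^\circ$, in which exactly the new half-edges have color 7. The edge of color 7 between $(x,0)$ and $(x,1)$ projects to a half-edge, so $\tau$ exchanges these vertices. Now delete color 7. The involution $\tau$ exchanges the two copies of $Q$, so they project to a copy of $Q$. The fragment $A_i$ is the union of all bridges of $V(Q)\times\{0,1\}$ which have color $c_i$ and attachments $(w_i,0),(w_i,1)$. Hence $\tau$ preserves $A_i$ and exchanges its boundary vertices. So $H$ has the form~\eqref{eq:exp}.

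Proposition~\ref{prop:dp} tests this condition in time $2^{O(m/\log m)}$, and there are polynomially many groups $\Gamma$.
\end{proof}

\section{Hardness of Regular Covering}

Fix $k\ge2$ and let $p$ be its smallest prime divisor. We reduce from \textsc{3-Dimensional Matching}. An instance has disjoint sets $\mathcal X,\mathcal Y,\mathcal Z$ of the same size $\nu$ and a set $\mathcal T\subseteq\mathcal X\times\mathcal Y\times\mathcal Z$ of $N$ triples. The question is whether some triples partition all the elements. We assume that each element $w$ lies in $\deg(w)\ge1$ triples.

This problem is \NP-complete, and under ETH it has no $2^{o(N)}$ algorithm. We recall why. By the sparsification lemma~\cite{ipz}, a reduction of linear size from 3-SAT suffices. Use the variable and clause components of~\cite[Section 3.1.2]{gj}, with the length of each variable ring proportional to the number of occurrences of the variable. They form a system of linear size with a set of \emph{tips}, all in one class, such that the formula is satisfiable if and only if some matching covers all elements other than tips. Take three copies of this system with the classes shifted cyclically, and for each tip add the triple of its three copies.

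\subsection{Tags and Wildcards}

A \emph{$q$-crown} with terminals $u_0,\dots,u_{q-1}$ consists of a cycle $a_0a_1\dots a_{3q-1}$ and the edges $u_ja_{3j}$. Its quotient by the rotation through three steps is a \emph{lollipop}, that is, a triangle joined by an edge to a root. Identifying all terminals of a $p$-crown into one root gives a \emph{wheel}.

Assign distinct binary words of a common length $\ell=O(\log(N+1))$, $\ell\ge2$, to all elements and triples. We identify these objects with their words.
\begin{itemize}
\item The \emph{tag} $T_c$ of a word $c$ is a path $s_0s_1\dots s_\ell$ with the following graphs rooted at $s_i$, for $i\ge1$: $p$ lollipops if $c_i=0$, and one wheel if $c_i=1$. A tag is attached to other graphs at $s_0$.
\item The \emph{wildcard} consists of $p$ paths $s_0^js_1^j\dots s_\ell^j$, $j\in\mathbb Z_p$, and of $p$ crowns with terminals $s_i^0,\dots,s_i^{p-1}$ for each $i\ge1$. Its terminals are the vertices $s_0^j$.
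\end{itemize}
The graph $T_c-s_0$ has $\ell(3p+1)$ vertices. Rooted at $s_1$, it determines $c$. Indeed, at each $s_i$ the lollipops, the wheel and the rest of the path are distinguished by their sizes.

\begin{lemma}\label{lem:wild}
For every word $c$, the wildcard has a semiregular automorphism of order $p$ which shifts its terminals cyclically and has the quotient $T_c$.
\end{lemma}

\begin{proof}
Map $s_i^j$ to $s_i^{j+1}$. If $c_i=0$, rotate each of the $p$ crowns at position $i$ through three steps, which gives $p$ lollipops. If $c_i=1$, rotate them in the same way while also permuting them cyclically, which gives one wheel.
\end{proof}

\subsection{The Construction}

\heading{The Graph $H$.}
We use two kinds of \emph{branches} with a root $r$.
\begin{itemize}
\item The \emph{small} branch $S(a,b)$ is an edge $rv$ with the tags $T_a$ and $T_b$ attached at $v$.
\item The \emph{large} branch $L(a,b)$ consists of edges $rv_0,\dots,rv_{p-1}$, a wildcard with terminals $v_0,\dots,v_{p-1}$, the tag $T_b$ at $v_0$, and a copy of $T_a$ at each of $v_1,\dots,v_{p-1}$.
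\end{itemize}
Put $\mu(x)=p-1$ for $x\in\mathcal X$ and $\mu(y)=1$ for $y\in\mathcal Y$. For each triple $e=(x,y,z)$, take
\[
\mu(x)\text{ copies of }S(e,x),\qquad \mu(y)\text{ copies of }S(e,y),\qquad L(e,e),\qquad L(e,z).
\]
The graph $H$ consists of all these branches and one lollipop, with their roots identified.

\heading{Gadgets.}
To \emph{free} some tags of a branch, take $p$ disjoint copies of the branch with these tags deleted. For each deleted tag, add a wildcard whose terminals are the $p$ copies of the vertex at which it was attached. The result is a \emph{gadget}, whose terminals are the $p$ copies of $r$.

By Lemma~\ref{lem:wild}, the gadget has semiregular automorphisms of order $p$ shifting its terminals cyclically. The quotient can be chosen to be the original branch with each freed tag replaced by any tag. We use the following gadgets, where $e=(x,y,z)$ and $w\in\{x,y\}$.
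\begin{center}
\begin{tabular}{l|l|l|l}
gadget&construction&quotients used&multiplicity\\\hline
$A_e$&free $T_x$ in $S(e,x)$&$S(e,x)$, $S(e,y)$&$p$\\
$B_w$&free $T_e$ in $S(e,w)$&$S(e,w)$ for all $e\ni w$&$\mu(w)$\\
$C_e$&free the tag at $v_0$ in $L(e,e)$&$L(e,e)$, $L(e,z)$&$1$\\
$C_z$&free the tags at $v_1,\dots,v_{p-1}$ in $L(e,z)$&$L(e,z)$ for all $e\ni z$&$\deg(z)-1$
\end{tabular}
\end{center}
The gadgets $B_w$ and $C_z$ do not depend on $e$. The key observation is that identifying the terminals of $A_e$ gives $L(e,e)$. So $p$ copies of $A_e$ on common terminals can project either onto $p$ small branches or, when they are permuted cyclically, onto $L(e,e)$.

\heading{The Graph $G$.}
For even $k$, let $\Gamma$ be the dihedral group of order $k$, generated by involutions $\rho$ and $\sigma$; for $k=2$ we have $\rho=\sigma$. For odd $k$, let $\Gamma=\langle\sigma\rangle$ be cyclic of order $k$, and let $\rho$ have order $p$.

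Start with the vertex set $R=\Gamma$. For each coset $\gamma\langle\rho\rangle$, attach all the gadgets, with the stated multiplicities, to the terminals $\gamma,\gamma\rho,\dots,\gamma\rho^{p-1}$. For each coset $\gamma\langle\sigma\rangle$, attach one crown, called a \emph{link}, to the terminals $\gamma,\gamma\sigma,\gamma\sigma^2,\dots$. This is the graph $G$.

Both graphs are simple and connected, and they have $O(N\ell)$ edges. Let a small branch have $s$ vertices other than $r$. Then a large branch has $ps$ of them, the gadgets $A_e$ and $B_w$ have $ps$ non-terminal vertices, and $C_e$ and $C_z$ have $p^2s$. Hence $|V(H)|=3pNs+4$ and
\[
|V(G)|=4k+\frac kp\bigl(pN\cdot ps+p\nu\cdot ps+(2N-\nu)p^2s\bigr)=k|V(H)|.
\]
The vertex $r$ and the vertices of $R$ have degree $3pN+1$. All other vertices have degree at most $p+2$.

\begin{lemma}\label{lem:sp}
If $k$ is even, then $G$ and $H$ are series-parallel.
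\end{lemma}

\begin{proof}
Here $p=2$. All blocks of a tag are edges, triangles or theta graphs. Tags hang at cut vertices, so we may ignore them.

A 2-crown is a two-terminal series-parallel network. So is the wildcard, by induction from position $\ell$ down to position 0. Between $r$ and either $v_j$, a large branch is an edge in parallel with the series composition of an edge and a wildcard. This settles $H$.

Each of $A_e$ and $B_w$ is a series composition of an edge, a wildcard and an edge. Each of $C_e$ and $C_z$ is a series composition of a large branch, a wildcard and a large branch. Finally, the cosets of $\langle\rho\rangle$ and $\langle\sigma\rangle$ alternate along a cycle through $R$. So $G$ is a cycle whose edges are replaced by two-terminal series-parallel networks.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:yes}
If $\mathcal T$ contains a perfect matching, then $G$ regularly covers $H$.
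\end{lemma}

\begin{proof}
Let $W=R$. The fragments are the links and, for each coset of $\langle\rho\rangle$, the union of its gadgets. Gadgets and links have automorphisms shifting their terminals, so left multiplication is an action of $\Gamma$ on the reduction. There are two orbits of fragments. On a link, we let $\langle\sigma\rangle$ act by rotations, which gives the lollipop. On the gadgets at the coset $\langle\rho\rangle$, we define the action of $\rho$ for each $e=(x,y,z)$ as follows.
\begin{itemize}
\item If $e$ is in the matching, the copies of $A_e$ are permuted cyclically and give $L(e,e)$. The gadget $C_e$ gives $L(e,z)$. The copies of $B_x$ and $B_y$ give the copies of $S(e,x)$ and $S(e,y)$.
\item Otherwise, the $p$ copies of $A_e$ give the $p$ small branches of $e$. The gadget $C_e$ gives $L(e,e)$, and one copy of $C_z$ gives $L(e,z)$.
\end{itemize}
Each copy of each gadget is used exactly once. By Theorem~\ref{thm:exp}, these local actions extend to a semiregular action with the quotient $H$.
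\end{proof}

A branch or gadget \emph{carries} a word $c$ if deleting one of its edges separates from the root, or from all terminals, a copy of $T_c-s_0$ in which $s_1$ is an end of the deleted edge. Only the tags attached in the construction are carried. Indeed, the only separating edges are the edges $rv$ of small branches, which cut off more than $\ell(3p+1)$ vertices, and edges of tags, among which only $s_0s_1$ cuts off exactly $\ell(3p+1)$ vertices. So $S(a,b)$ and $L(a,b)$ carry exactly $a$ and $b$, and each gadget carries exactly its subscript.

\begin{lemma}\label{lem:no}
If $G$ regularly covers $H$, then $\mathcal T$ contains a perfect matching.
\end{lemma}

\begin{proof}
Let $G/\Lambda\cong H$ with $\Lambda$ semiregular. By the degrees, $R$ is the fiber over $r$, so $|\Lambda|=k$. The $R$-bridges of $G$ are the gadgets and the links. The preimage of each $\{r\}$-bridge of $H$ is one orbit of them. Each gadget and each branch has an inner vertex of degree $p+2\ge4$, while the links and the lollipop have none. So the gadgets project exactly onto the branches.

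\emph{A gadget carrying $c$ projects onto a branch carrying $c$.} Let $T$ be the copy of $T_c-s_0$ cut off in the gadget. For $\gamma\in\Lambda$, both $T$ and $\gamma T$ are sides of cut edges of $G$ and avoid $R$. So they are nested or disjoint, and as they have the same size, they are equal or disjoint. If $\gamma T=T$, then $\gamma$ fixes $s_1$, so $\gamma=1$. Hence the images of $T$ are disjoint. They are also non-adjacent, since otherwise two of them would form the whole of $G$. So $T$ projects isomorphically onto a subgraph cut off from $r$ by one edge.

\emph{The orbits of gadgets.} The name of a gadget is determined by the word it carries and by its number of edges incident with $R$. So an orbit consists of copies of one gadget. The stabilizer of a gadget acts freely on its $p$ terminals, so its order $d$ is $1$ or $p$. We count copies in \emph{units} of $k/p$. The number of units of each gadget in $G$ is its multiplicity in the table. A branch uses one unit if $d=p$, and $p$ units if $d=1$.

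A gadget has $d$ times as many edges at $R$ as its image has at $r$. These numbers are $p$ for $A_e$ and $B_w$, $p^2$ for $C_e$ and $C_z$, $1$ for small branches and $p$ for large ones. Together with the carried words, this leaves only the following possibilities, where $e=(x,y,z)$.
\begin{itemize}
\item $A_e$ projects onto a small branch of $e$, using one unit, or onto a large branch of $e$, using all $p$ units.
\item $B_w$ projects onto some $S(e,w)$, using one unit.
\item $C_e$ projects onto a large branch of $e$, using its only unit.
\item $C_z$ projects onto some $L(e,z)$, using one unit.
\end{itemize}

\emph{The matching.} Exactly one of the two large branches of $e$ is the image of $C_e$. The other is the image of $A_e$ or of $C_z$. Call $e$ \emph{selected} in the first case. The gadget $C_z$ has $\deg(z)-1$ units, and it uses one for each unselected triple containing $z$. So $z$ lies in exactly one selected triple.

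If $e$ is not selected, the $p$ units of $A_e$ project onto all $p$ small branches of $e$. If $e$ is selected, no unit of $A_e$ is left for them, so for $w\in\{x,y\}$ all $\mu(w)$ copies of $S(e,w)$ are images of $B_w$. Thus $B_w$ uses $\mu(w)$ units for each selected triple containing $w$, and no others. It has $\mu(w)$ units, so $w$ lies in exactly one selected triple. The selected triples form a perfect matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The construction takes polynomial time, so Lemmas~\ref{lem:sp}, \ref{lem:yes} and~\ref{lem:no} give \NP-completeness. Since $N\le m=O(N\log N)$, we have $m/\log m=O(N)$. An algorithm with running time $2^{o(m/\log m)}$ would therefore solve \textsc{3-Dimensional Matching} in time $2^{o(N)}$.
\end{proof}

\subsection{Graphs without an Excluded Minor}

By (F4), trying all voltage assignments decides 2-fold covering in time $2^{O(m)}$. In general this is optimal. The construction below is a variant of the gadgets of Cai, F\"urer and Immerman~\cite{cfi}.

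\begin{proposition}\label{prop:general}
Unless ETH fails, 2-fold covering of simple graphs of maximum degree eight cannot be tested in time $2^{o(m)}$.
\end{proposition}

\begin{proof}
Holyer's reduction~\cite{holyer} from 3-SAT to 3-edge-coloring of cubic graphs has linear size. Replacing each vertex by $K_{2,3}$, whose vertices of degree two receive the three edges, preserves colorability in both directions. So it suffices to consider a connected simple triangle-free cubic graph $D$. Let $\delta(v)$ be the set of its edges at $v$.

The graph $G$ has vertices $(e,a)$ for $e\in E(D)$ and $a\in\F_2^2$, and vertices $(v,g)$ for $v\in V(D)$ and $g:\delta(v)\to\F_2^2$ with sum zero. The graph $H$ has vertices $(e,a)$ with $a\in\F_2$, and $(v,g)$ with an arbitrary $g:\delta(v)\to\F_2$. In both graphs, $(v,g)$ is adjacent to $(e,g(e))$ for $e\in\delta(v)$. Both are connected, the two kinds of vertices have degrees eight and three, and $|V(G)|=2|V(H)|$. We show that $G$ covers $H$ if and only if $D$ is 3-edge-colorable.

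Suppose that the edges $e$ are properly colored by the three non-zero linear maps $\varphi_e:\F_2^2\to\F_2$. Applying $\varphi_e$ to all values indexed by $e$ gives a homomorphism $G\to H$. It is locally bijective, because for $\delta(v)=\{e_1,e_2,e_3\}$ and each $a$, the map
\begin{equation}\label{eq:local}
b\longmapsto\bigl(\varphi_{e_2}(b),\varphi_{e_3}(a+b)\bigr)
\end{equation}
is a bijection of $\F_2^2$.

Conversely, take a covering projection. It preserves the two kinds of vertices. Two neighbors of $(e_1,a)$ over $v$, given by $g=(a,b,a+b)$ and $g'=(a,b',a+b')$, lie on a common 6-cycle together with $g''=(a+b+b',b,a+b')$. The image of this cycle passes over three distinct pairwise adjacent edges of $D$. As $D$ is triangle-free, these edges share a vertex, and the images of $(v,g)$ and $(v,g')$ lie over it. By connectivity, all vertices over $v$ are mapped over a single vertex $v'$.

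Vertices over different edges of $\delta(v)$ have a common neighbor, so they are mapped over different edges of $\delta(v')$. Hence all vertices over an edge $e$ are mapped over a single edge, by some function $\varphi_e:\F_2^2\to\F_2$. By local injectivity, the maps~\eqref{eq:local} are bijections. So each $\varphi_e$ takes both values twice, which makes it affine and non-constant. Moreover, adjacent edges have different linear parts. These linear parts form a proper 3-edge-coloring.
\end{proof}

\section{Concluding Remarks}

The results of this paper are as follows.
\begin{itemize}
\item Quotients expand along cuts of any size, for semiregular, harmonic and arbitrary actions. Up to equivalence, the only choices are the local actions (Theorem~\ref{thm:exp}).
\item For planar graphs, these choices can be matched against a given graph $H$ in time $n^{O(1)}2^{O(m/\log m)}$, and under ETH the exponent is optimal (Theorems~\ref{thm:alg} and~\ref{thm:hard}).
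\item Under ETH, the optimal exponent for 2-fold covers has order $m/\log m$ in each proper minor-closed class containing the series-parallel graphs. For general graphs it has order $m$ (Proposition~\ref{prop:general}).
\end{itemize}

\heading{More General Graphs.}
We do not know whether the bound $n^{O(1)}2^{O(m/\log m)}$ holds in every proper minor-closed class. Theorem~\ref{thm:alg}(b) gives it when $k$ is bounded. Our proof for unbounded $k$ needs a canonical central part with few automorphisms, as in Lemma~\ref{lem:center}.

\heading{4-connected Reduction.}
Theorem~\ref{thm:exp} supplies the expansion step for any reduction along 3-cuts which is invariant under automorphisms. It does not construct such a reduction, so it answers only this half of the question in~\cite{fkkn}.

\end{document}
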